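\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{epigraph}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\wock}{{\omega_1^{\textup{ck}}}}
\newcommand{\Tur}{\textup{\scriptsize T}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\anc}{\trianglelefteq}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short construction of bad oracles in higher randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bienvenu, Greenberg and Monin found an oracle relative to which every nonempty higher effectively closed set has a member which is not higher ML-random. Relative to this oracle there is no universal higher ML-test. We give a short proof of their theorem, including the facts that the oracle can be higher~$\Delta^0_2$ and collapse~$\wock$. In place of their approximated path through a tree of perfect trees, we enumerate one $\Pi^1_1$ set of finite words by one rule, and read the oracle off the finished set. The same construction gives a bad oracle for consistent functionals.
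\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\epigraph{``The lord whose oracle is at Delphi neither speaks nor conceals, but gives a sign.''}{Heraclitus, fragment 93}

The usual construction of a universal Martin-L\"of test is indifferent to its oracle. One lists all candidate tests, and stops each component just before its measure becomes too large. This works because an enumeration which has run for finitely many steps has seen only finitely much of the oracle. In higher computability, enumerations run for $\wock$ many steps while oracles still have length~$\w$, and this ``time trick'' is lost.

Higher ML-randomness was introduced by Hjorth and Nies~\cite{HN}, and its continuous relativisation was developed by Bienvenu, Greenberg and Monin in~\cite{CHR}. In~\cite{Bad} the latter authors showed that universal tests really can fail to exist (see also Monin's thesis~\cite{Monin}). Their result is the following; $O$ denotes Kleene's complete $\Pi^1_1$ set.

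\begin{theorem}[{\cite[Theorems 6.2 and 6.3]{Bad}}] \label{thm:main}
There is an oracle $A\le_\Tur O$, with $\w_1^A>\wock$, such that every nonempty higher $A$-effectively closed set contains a sequence $X\le_\Tur O$ which is not higher $A$-ML-random. In particular, there is no universal higher $A$-ML-test.
\end{theorem}

The proof in~\cite{Bad} is the only one we know of. It approximates the oracle along a moving path in a tree of perfect trees, the ``treesh-bones''. To make a closed set empty, the construction sometimes returns to a part of the tree which it had abandoned, and this revives old axioms of the tests built for other closed sets. Most of the work goes into controlling this ``noise''. It requires a careful choice of the points of return, temporary visits to outcomes known to be wrong, and a separate priority rule for those visits.

In this paper we prove Theorem~\ref{thm:main} without trees of trees and without approximating the oracle. There are three changes.
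\begin{itemize}
\item The oracle is a sequence of natural numbers, and it signals a value by \emph{how often} a given number occurs in it. Returning to an abandoned outcome becomes concatenation of finite words.
\item We enumerate a set of ``dead'' words, with no current path. The oracle is chosen afterwards, by a recursion of length~$\w$.
\item A word may die only on evidence which is free of noise for stronger requirements. So noise control is a clause in the rule, and its verification is a short induction (Lemma~\ref{lem:main}).
\end{itemize}

The underlying strategy is that of~\cite{Bad}: use admissibility to pass beyond infinitely many failed attempts, combine failures in order to empty a closed set, and beat the remaining ambiguity by counting. Our ancestor relation on words is Dekker's ``true stage'' relation (see \cite[V.2.5]{Soare}). The alternative of emptying a closed set or coding one of its members also appears in Miller and Soskova's self-PA enumeration oracles (see~\cite{GKMS}). We use no result of these works in the proof. In Section~\ref{sec:consistent} we show that the construction also yields the bad oracles of~\cite{Bad} for uniform self-PA and for consistent functionals.

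\section{Background, notation, and words}

\subsection{Higher effective topology}

We need three standard facts, for which see~\cite{Sacks}.
\begin{enumerate}[label=(F\arabic*)]
\item A set of numbers is $\Pi^1_1$ if and only if it is $\Sigma_1$-definable over the admissible set $L_\wock$. Thus the $\Pi^1_1$ sets are those enumerated by effective constructions with stages $s<\wock$. They are closed under number quantification, and are all computable from~$O$.
\item (Boundedness.) If such a construction enumerates every element of a computable set, then it has done so by some stage $s<\wock$.
\item (Spector.) If $O$ is hyperarithmetic in~$A$, then $\w_1^A>\wock$.
\end{enumerate}
The sequences computable from~$O$ are called \emph{higher~$\Delta^0_2$}.

Let $(W_e)_{e<\w}$ be a standard list of the $\Pi^1_1$ sets of pairs of finite binary strings, with uniform increasing enumerations $(W_{e,s})_{s<\wock}$. For a finite or infinite binary sequence~$B$ let
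\[
\cP_e^B = 2^\w - \bigcup\left\{[\rho] \,:\, (\exists u\preceq B)\ (u,\rho)\in W_e\right\},
\]
and define $\cP^B_{e,s}$ from $W_{e,s}$ in the same way. For $A\in 2^\w$, the sets $\cP_e^A$ are the \emph{higher $A$-effectively closed} sets, and their complements are the \emph{higher $A$-c.e.\ open} sets. By compactness, if $\cP_e^A\cap[\rho]=\emptyset$ then $\cP_{e,s}^u\cap[\rho]=\emptyset$ for all sufficiently long $u\prec A$ and sufficiently late~$s$.

A \emph{higher $A$-ML-test} is a uniform sequence $(\cU_j)$ of higher $A$-c.e.\ open sets with $\lambda(\cU_j)\le 2^{-j}$, where $\lambda$ is the fair-coin measure. It \emph{captures} the elements of $\bigcap_j\cU_j$. A sequence is \emph{higher $A$-ML-random} if no such test captures it. A test is \emph{universal} if it captures all the other sequences.

Our oracle will be an element of $\w^\w$. We identify a finite or infinite sequence $n_0,n_1,\dots$ of numbers with the binary sequence $0^{n_0}10^{n_1}1\cdots$. This preserves the initial segment relation, so it makes no difference to the notions above.

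\subsection{Words} \label{sub:words}

Define numbers $b_d$ and $r_d$ by recursion:
\[
b_0=1,\qquad r_d=\text{the least power of~$2$ greater than }2^db_d,\qquad b_{d+1}=(r_d+2)\,b_d.
\]
The entries smaller than~$d$ cut a sequence of numbers into (possibly empty) intervals, which we call its \emph{$d$-blocks}. A \emph{word} is a finite sequence of numbers in which, for every~$d$, each $d$-block contains at most $r_d+1$ entries equal to~$d$. These entries cut the block into at most $r_d+2$ many $(d+1)$-blocks. So by induction,
\begin{equation} \label{eq:blocks}
\text{a word, or an increasing union of words, has at most $b_d$ many $d$-blocks.}
\end{equation}
For a word~$w$, let $c_d(w)$ be the number of entries equal to~$d$ in its last $d$-block. Appending entries greater than~$d$ does not change this number.

Let $\tau$ be a nonempty word. Its \emph{level} is its last entry, say~$d$.
\begin{itemize}
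\item $\tau$ is \emph{full} if $c_d(\tau)=r_d+1$.
\item $\tau$ is an \emph{ancestor} of a word~$w$, written $\tau\anc w$, if $\tau\preceq w$ and all entries of~$w$ after~$\tau$ are greater than~$d$.
\item If $\tau$ is not full, its \emph{successors} are the words $w\cat d$ with $\tau\anc w$. Each of them has $c_d(w\cat d)=c_d(\tau)+1$. A full word has no successors.
\end{itemize}
Every nonempty word is its own ancestor, and has at most one ancestor of each level. If $\tau\anc w$ and $\tau\preceq\nu\preceq w$, then $\tau\anc\nu$.

\subsection{Labels}

Let $\pair{e,j}$ be the Cantor pairing function; it is strictly increasing in each argument. A word of level $\pair{e,j}$ is called an \emph{$e$-word}. We regard $\cP_e^B$ as a subset of
\[
\cS_e=\prod_{j<\w}\{1,\dots,r_{\pair{e,j}}\}.
\]
Since each $r_d$ is a power of~$2$, this space, with the product of the uniform measures, is computably identified with $(2^\w,\lambda)$ by writing each coordinate as a block of bits. For a word~$\tau$ of level $\pair{e,j}$, put
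\[
x(\tau)=\bigl(c_{\pair{e,0}}(\tau),\dots,c_{\pair{e,j}}(\tau)\bigr).
\]
We say that $\tau$ is \emph{labelled} if $x(\tau)$ is an initial segment of a point of~$\cS_e$, and we then call $x(\tau)$ its \emph{label}. Full words are not labelled.

\section{A bad oracle for universal tests} \label{sec:main}

\subsection{Informal discussion}

In the oracle~$A$, each number~$d$ will have a final count $c_d(A)$. For $d=\pair{e,j}$, this count is meant to be the $j$th coordinate of a point of $\cP_e^A$. Initial segments of~$A$ only show that the count within a block has reached some value. To learn that it goes no higher, we use $\Pi^1_1$ information.

A word dies when some extension of it removes its label from the closed set. A word becomes ready when all of its non-full successors have died. This is an infinite conjunction of $\Pi^1_1$ events, hence $\Pi^1_1$; it is here that the argument departs from what is possible in ordinary computability. If $A$ passes through no dead word of level~$d$, then each $d$-block of~$A$ offers at most one ready value. That gives at most $b_d$ guesses among $r_d$ possible values, and so a test.

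On the other hand, if a word with count~$1$ dies, then we can pass to the extension responsible, append~$d$, and arrive at a dead word with count~$2$. Repeating this removes all $r_d$ values at once. We will see that the oracle needs to do this only for $j=0$, where it makes $\cP_e^A$ empty.

\subsection{The construction}

At each stage $s<\wock$ at most one word \emph{dies}. A word is \emph{dead} at~$s$ if it died at an earlier stage. A nonempty word is \emph{ready} at~$s$ if all of its non-full successors are dead at~$s$, and is \emph{active} at~$s$ if it is ready and not dead.

A labelled $e$-word~$\tau$ \emph{requires attention} at stage~$s$ if:
\begin{enumerate}
\item every ancestor of~$\tau$, including~$\tau$, is active at~$s$; and
\item there is a word~$w$ with $\tau\anc w$ such that $\cP^w_{e,s}\cap[x(\tau)]=\emptyset$, and no $e'$-word~$\nu$ with $e'<e$ and $\tau\prec\nu\preceq w$ is dead at~$s$.
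\end{enumerate}
If some word requires attention at stage~$s$, then the least such word~$\tau$ dies, and we let $w(\tau)$ be the least~$w$ as in~(2). Here ``least'' refers to a fixed computable ordering of the words of type~$\w$. This is the whole construction.

Let $D$ be the set of words which ever die, and let $R$ be the set of nonempty words all of whose non-full successors are in~$D$. Conditions (1) and~(2) are arithmetic in $W_{e,s}$ and the set of words dead at~$s$. So by (F1), the sets $D$ and~$R$ and the graph of $\tau\mapsto w(\tau)$ are $\Pi^1_1$. By (F2), a word is in~$R$ if and only if it is ready from some stage on.

\begin{lemma} \label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item No word requires attention at all sufficiently late stages.
\item If $\tau\in D$, then every ancestor of~$\tau$ is in~$R$.
\item If $\tau\in D$ is an $e$-word and $e'<e$, then no $e'$-word~$\nu$ with $\tau\prec\nu\preceq w(\tau)$ is in~$D$.
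\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only finitely many words precede a given one, and each dies at most once. So a word which keeps requiring attention dies, and then stops requiring attention.

(b) This follows from condition~(1).

(c) By condition~(2), $\nu$ did not die before~$\tau$. Once $\tau$ has died, $\nu$ has an ancestor which is never again active, so $\nu$ does not die later either.
\end{proof}

\subsection{The oracle}

We define words $\s_d$ of level~$d$ by recursion, starting with the empty word~$\s_{-1}$. Given $\s_{d-1}$, let $\tau_1=\s_{d-1}\cat d$. We choose $\tau_2,\dots,\tau_k$, each a successor of the one before, so that $c_d(\tau_i)=i$, and we put $\s_d=\tau_k$.

\smallskip
\noindent\emph{Case 1: $\tau_1\notin D$.} As long as $\tau_i\notin R$, let $\tau_{i+1}$ be the least non-full successor of~$\tau_i$ which is not in~$D$. None of these words is full, so we reach some $\tau_k\in R$ with $k\le r_d$, and stop there.

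\smallskip
\noindent\emph{Case 2: $\tau_1\in D$.} Let $\tau_{i+1}=w(\tau_i)\cat d$ for $i=1,\dots,r_d$, and let $k=r_d+1$. This is well defined: if $\tau_i\in D$ then $\tau_i\in R$, so its successor $\tau_{i+1}$ is in~$D$ unless it is full. In this case we say that $d$ \emph{overflows}. The word $\s_d$ is full, so it has no label and no successors.

\smallskip
In both cases $\s_d\in R-D$, so $\s_d$ is active from some stage on. Let
\[
A=\bigcup_d\s_d.
\]
The entries of~$A$ after~$\s_d$ are all greater than~$d$. It follows that the ancestors of~$\s_d$ are exactly $\s_0,\dots,\s_d$, and that $c_d(w)=c_d(\s_d)$ whenever $\s_d\preceq w\prec A$. We write $c_d(A)$ for this value. It is $r_d+1$ if $d$ overflows, and otherwise lies in $\{1,\dots,r_d\}$. Put
\[
X_e=\bigl(c_{\pair{e,j}}(A)\bigr)_{j<\w},
\]
so that $x(\s_{\pair{e,j}})=X_e{\upharpoonright}(j+1)$.

\subsection{Verification}

\subsubsection{One level}

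\begin{lemma} \label{lem:level}
Let $d=\pair{e,j}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $d$ overflows, then $X_e{\upharpoonright}j$ is an initial segment of a point of~$\cS_e$, and $\cP_e^A\cap[X_e{\upharpoonright}j]=\emptyset$.
\item If $d$ does not overflow, then every~$\nu$ with $\s_{d-1}\prec\nu\prec\s_d$ has an ancestor outside~$R$.
\item If $\nu\in D$ is an $e'$-word and $\s_{d-1}\prec\nu\preceq\s_d$, then $d$ overflows and $e\le e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_1,\dots,\tau_k$ be the words chosen at level~$d$.

(a) For $1\le i\le r_d$ the word $\tau_i$ died, so it is labelled, and its label is $(X_e{\upharpoonright}j)\cat i$. As $w(\tau_i)\prec A$, the set $\cP_e^A$ is disjoint from $[(X_e{\upharpoonright}j)\cat i]$. These $r_d$ cylinders cover $[X_e{\upharpoonright}j]$.

(b) Take $i<k$ with $\tau_i\preceq\nu\prec\tau_{i+1}$. Then $\tau_i\anc\nu$, and $\tau_i\notin R$.

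(c) We have $\nu\ne\s_d$, since $\s_d\notin D$. By (b) and Lemma~\ref{lem:basic}(b), $d$ overflows. So $\tau_i\preceq\nu\preceq w(\tau_i)$ for some $i\le r_d$. If $\nu=\tau_i$ then $e'=e$, and otherwise $e\le e'$ by Lemma~\ref{lem:basic}(c).
\end{proof}

\subsubsection{The main induction}

\begin{lemma} \label{lem:main}
For every~$e$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\s_d$ is a labelled $e$-word, then $\cP_e^A\cap[x(\s_d)]\ne\emptyset$;
\item no level $\pair{e,j}$ with $j>0$ overflows;
\item if $\nu\prec A$ is an $e$-word in~$D$, then $\nu\preceq\s_{\pair{e,0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the lemma holds for all $e'<e$.

(a) Otherwise, there is a word~$w$ with $\s_d\preceq w\prec A$ such that $\cP_{e,s}^w\cap[x(\s_d)]=\emptyset$ for all late~$s$. We have $\s_d\anc w$. For $e'<e$ we have $\pair{e',0}<d$, so by (c) for~$e'$, no $e'$-word~$\nu$ with $\s_d\prec\nu\preceq w$ ever dies. Further, the finitely many ancestors of~$\s_d$ are all active from some stage on. Hence $\s_d$ requires attention at all late stages, contrary to Lemma~\ref{lem:basic}(a).

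(b) If $\pair{e,j}$ overflows and $j>0$, then by Lemma~\ref{lem:level}(a) the word $\s_{\pair{e,j-1}}$ is labelled, and $\cP_e^A$ is disjoint from the cylinder of its label. This contradicts~(a).

(c) Take~$d$ with $\s_{d-1}\prec\nu\preceq\s_d$. By Lemma~\ref{lem:level}(c), $d$ overflows, and $d=\pair{e',j}$ for some $e'\le e$. By (b) for~$e'$ we have $j=0$, so $d\le\pair{e,0}$.
\end{proof}

\begin{corollary} \label{cor:dichotomy}
If $\pair{e,0}$ overflows, then $\cP_e^A=\emptyset$. Otherwise, $X_e\in\cP_e^A$.
\end{corollary}

\begin{proof}
The first statement is Lemma~\ref{lem:level}(a) for $j=0$. If $\pair{e,0}$ does not overflow, then by Lemma~\ref{lem:main}(b) no level $\pair{e,j}$ does. So $X_e\in\cS_e$, and every $\s_{\pair{e,j}}$ is labelled. By Lemma~\ref{lem:main}(a), every neighbourhood of~$X_e$ meets the closed set~$\cP_e^A$.
\end{proof}

\subsubsection{The test}

\begin{lemma} \label{lem:test}
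If $\cP_e^A\ne\emptyset$, then $X_e$ is not higher $A$-ML-random.
\end{lemma}

\begin{proof}
For $j<\w$ and $d=\pair{e,j}$, let $G_j$ be the set of non-full words $\tau\in R$ of level~$d$ which extend $\s_{\pair{e,0}}$. Put
\[
\cU_j=\left\{Y\in\cS_e \,:\, Y(j)=c_d(\tau)\text{ for some }\tau\in G_j\text{ with }\tau\prec A\right\}.
\]
The word $\s_{\pair{e,0}}$ is a single finite parameter, so the sets $G_j$ are uniformly~$\Pi^1_1$, and the sets $\cU_j$ are uniformly higher $A$-c.e.\ open. Since $d$ does not overflow, $\s_d\in G_j$, and so $X_e\in\cU_j$.

We claim that no two initial segments $\tau\prec\tau'$ of~$A$ which are in~$G_j$ end in the same $d$-block of~$A$. If they did, let $\nu$ be the shortest word of level~$d$ with $\tau\prec\nu\preceq\tau'$. Then $\nu$ is a successor of~$\tau$, and it is not full because $c_d(\nu)\le c_d(\tau')\le r_d$. As $\tau\in R$, we get $\nu\in D$. But $\nu$ properly extends $\s_{\pair{e,0}}$, which contradicts Lemma~\ref{lem:main}(c).

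By the claim and~\eqref{eq:blocks}, at most $b_d$ initial segments of~$A$ are in~$G_j$. Hence
\[
\lambda(\cU_j)\le b_d/r_d\le 2^{-d}\le 2^{-j}.\qedhere
\]
\end{proof}

\subsubsection{The complexity of the oracle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:dichotomy} and Lemma~\ref{lem:test}, each nonempty $\cP_e^A$ contains the non-random sequence~$X_e$. If $(\cU_j)$ were a universal higher $A$-ML-test, then the complement of~$\cU_1$ would be a nonempty higher $A$-effectively closed set with only random members. So there is no such test.

The recursion defining $(\s_d)$ is computable from $D$, $R$ and the graph of $\tau\mapsto w(\tau)$, all of which are~$\Pi^1_1$. So $A$ and the sequences~$X_e$ are computable from~$O$.

Finally, there is a computable function~$f$ such that for every~$B$, the set $\cP^B_{f(n)}$ is empty if $n\in O$, and is the whole space otherwise. By Corollary~\ref{cor:dichotomy}, $n\in O$ if and only if $c_d(A)=r_d+1$, where $d=\pair{f(n),0}$. Since $c_d(A)=\lim_m c_d(A{\upharpoonright}m)$, we have $O\le_\Tur A'$. By (F3), $\w_1^A>\wock$.
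\end{proof}

\section{Higher Turing consistent computations} \label{sec:consistent}

A \emph{higher functional} is a $\Pi^1_1$ set~$\Phi$ of pairs of binary strings. We write $\Phi(A)=X$ if the strings~$\rho$ with $(u,\rho)\in\Phi$ for some $u\prec A$ are initial segments of~$X$, of unbounded length. In that case $X$ is \emph{higher $A$-computable}. The functional is \emph{consistent} if $\rho$ and~$\rho'$ are comparable whenever $(u,\rho),(u',\rho')\in\Phi$ and $u,u'$ are comparable.

When no level overflows, the guesses in Lemma~\ref{lem:test} can be sharpened to a computation. This gives two further results of~\cite{Bad}.

\begin{theorem}[{\cite[Theorems 3.6 and 4.1]{Bad}}]
There is an oracle $A\le_\Tur O$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\cP_e^B\ne\emptyset$ for all~$B$, then $\cP_e^A$ has a higher $A$-computable member;
\item some higher $A$-computable sequence is not $\Psi(A)$ for any consistent higher functional~$\Psi$.
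\end{enumerate}
\end{theorem}

\begin{proof}
(a) Replace $W_e$ by the union of those $W_{e,s}$ for which $\cP_{e,s}^u\ne\emptyset$ for every binary string~$u$. The new sets are uniformly~$\Pi^1_1$. By compactness, the closed sets which they define are nonempty for every oracle. Nothing changes for an index~$e$ as in~(a).

Run the construction of Section~\ref{sec:main} with the new list; Lemmas \ref{lem:basic}--\ref{lem:main} and Corollary~\ref{cor:dichotomy} use only that the list is uniformly~$\Pi^1_1$. Again $A\le_\Tur O$. Now no level overflows, and $X_e\in\cP_e^A$ for all~$e$. By Lemma~\ref{lem:level}(b), the nonempty words $\tau\prec A$ all of whose ancestors are in~$R$ are exactly the words~$\s_d$. So the higher functional
\[
\left\{(\tau,x(\tau)) \,:\, \tau\text{ is a labelled $e$-word, all of whose ancestors are in }R\right\}
\]
maps $A$ to~$X_e$.

(b) We diagonalise, as in \cite[Proposition 4.2]{Bad}. Let $\Psi_i$ be the union of those $W_{i,s}$ which are consistent. Then $(\Psi_i)$ is a uniform list of the consistent higher functionals. Take~$e$ such that, for all~$B$, $\cP_e^B$ is the set of $Y\in2^\w$ satisfying $Y(i)\ne\rho(i)$ whenever $(u,\rho)\in\Psi_i$, $u\prec B$ and $|\rho|>i$. By consistency, each $\cP_e^B$ is nonempty. The member of $\cP_e^A$ given by~(a) is as required.
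\end{proof}

\end{document}
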